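\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\begin{document}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\li{\mathop{\rm li}\nolimits}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{On the frequency of sign changes in the prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $V(T)$ be the number of sign changes of $\psi(x)-x$ on $[1,T]$
and let $\kappa=\liminf V(T)/\log T$. The best known estimate is
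$\kappa\geq\gamma_1/\pi+1/60=4.51\dots$, where $\gamma_1$ is the least
positive ordinate of a zero of the zeta function. Martin has proposed
three targets for $\kappa$, even under the Riemann Hypothesis:
$1.01\gamma_1/\pi$, $2\gamma_1/\pi$ and $\infty$. We prove
unconditionally that $\kappa>18>4\gamma_1/\pi$, which settles the
first two. We reach the third assuming the Riemann Hypothesis and that
infinitely many ordinates lie outside the rational span of the other
ones.
\end{abstract}

\section{Introduction}

Throughout, $\psi(x)=\sum_{n\leq x}\Lambda(n)$,
$\vartheta(x)=\sum_{p\leq x}\log p$ and RH stands for the Riemann
Hypothesis. We list the zeros of $\zeta(s)$ in the upper half-plane,
with multiplicities, as $\rho_1,\rho_2,\dots$, so that their ordinates
satisfy $\gamma_1\leq\gamma_2\leq\dots$. Thus $\gamma_1=14.1347\dots$.
The symbols $\PP$ and $\EE$ denote probability and expectation.

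Recall that the {\it number of sign changes} of a real function $f$ on
an interval is the supremum of those $k$ for which the interval
contains points $x_0<\dots<x_k$ with $f(x_{j-1})f(x_j)<0$ for
$1\leq j\leq k$. Let $V(T)$ be this number for $\psi(x)-x$ on $[1,T]$
and put
$$
\kappa=\liminf_{T\to\infty}\frac{V(T)}{\log T}.
$$
Repeated averaging of $\psi(x)-x$ isolates the contribution of the
lowest zero and leads to $\kappa\geq\gamma_1/\pi=4.499\dots$. Martin
\cite[Problem 17]{list} asked for a substantial improvement and named
three targets.

\medskip

\noindent{\bf Question 1.} \ Can one prove, if necessary under RH, that
$$
\text{(a)}\ \ \kappa\geq1.01\frac{\gamma_1}{\pi};\qquad
\text{(b)}\ \ \kappa\geq2\frac{\gamma_1}{\pi};\qquad
\text{(c)}\ \ \kappa=\infty\,?
$$

The constant $\gamma_1/\pi$ goes back to P\'olya \cite{polya}, who
dealt with the upper limit. Ingham \cite{ing1} showed that $\kappa>0$
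if the supremum of the real parts of the zeros is attained.
Kaczorowski removed this assumption \cite{ka1}, proved that
$\kappa\geq\gamma_1/\pi$ \cite{ka2} and then that the inequality is
strict \cite{ka3}. Morrill, Platt and Trudgian \cite{mpt} obtained
$\kappa\geq\gamma_1/\pi+1.867\cdot10^{-30}$. The present record
$$
\kappa\geq\frac{\gamma_1}{\pi}+\frac1{60}=1.0037{\dots}\cdot\frac{\gamma_1}{\pi}
$$
belongs to Grze\'skowiak, Kaczorowski, Pa\'nkowski and Radziejewski
\cite{gkpr}. We answer parts (a) and (b) of Question~1 affirmatively,
with no unproved hypothesis.

\begin{theorem}\label{main}
We have $\kappa>18$. In particular, $\kappa>4\gamma_1/\pi$.
\end{theorem}

The improvements in \cite{ka3,mpt,gkpr} come from enclosing a zero of
an almost periodic holomorphic function in a contour and counting the
translates of the contour which still enclose a zero. In \cite{gkpr}
this count uses approximate equidistribution of the phases
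$\gamma_jt$ for the lowest ordinates. We also use approximate
equidistribution, but we stay on the real line. After a mild smoothing,
the first ten zeros are treated as a random level, and we count how
often the contribution of the remaining zeros crosses this level. The
model for this computation is the formula of Kac \cite{kac} and Rice
\cite{rice} for the frequency of zeros of a trigonometric sum with
independent frequencies. The following two weak forms of independence
will be involved, see \cite{bt} and \cite{mn} respectively.

\medskip

\noindent{\bf Definition 1.} \ The ordinates $\gamma_1,\dots,\gamma_n$
are called {\it $M$-independent} if $\sum_{j\leq n}k_j\gamma_j\neq0$
whenever the integers $k_j$ satisfy $0<\max|k_j|\leq M$. An ordinate
$\gamma_j$ is called {\it self-sufficient} if it is not a finite
rational linear combination of the $\gamma_k$ with $k\neq j$.

\medskip

Best and Trudgian \cite{bt} verified that the first 500 ordinates are
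$5\cdot10^5$-independent. The proof of Theorem~\ref{main} relies on
this fact, and requires no new machine computation. The same argument
converts any verification of this kind into a bound for $\kappa$.

\begin{theorem}\label{growth}
There is an absolute constant $c_0>0$ with the following property. If
RH holds, $n\geq2$ and $\gamma_1,\dots,\gamma_n$ are $n$-independent,
then $\kappa\geq c_0\,n^{1/2}(\log n)^{-1/4}$.
\end{theorem}

We do not prove (c) under RH alone. We prove it under an additional
assumption, which concerns an arbitrarily sparse set of zeros.

\begin{theorem}\label{self}
Assume that RH holds and that infinitely many ordinates are
self-sufficient. Then $\kappa=\infty$. Moreover, the numbers of sign
changes of $\vartheta(x)-x$ and of $\pi(x)-\li(x)$ on $[2,T]$, divided
by $\log T$, also tend to infinity.
\end{theorem}

Ingham \cite{ing2} showed that the Mertens conjecture would force
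linear relations between the ordinates. Theorem~\ref{self} has a
consequence of the same type.

\begin{corollary}
If RH holds and $\kappa<\infty$, then all but finitely many ordinates
are rational linear combinations of the other ones.
\end{corollary}

\section{Sign changes and random phases}\label{phases}

In this section and the next one we assume RH. For a real function $f$
on $[1,\infty)$, let $S(f,U)$ be the number of its sign changes on
$[1,U]$ and let $\nu(f)=\liminf_{U\to\infty}S(f,U)/U$. Then
$$
\kappa=\nu(\Delta),\quad\text{where}\quad
\Delta(t)=e^{-t/2}\bigl(\psi(e^t)-e^t\bigr).
$$
Write $-2/\rho_j=b_je^{i\phi_j}$ with $b_j=2/|\rho_j|$. According to
the explicit formula \cite[Chapter~12]{mv}, if $t>0$ and $e^t$ is not
a prime power, then
\begin{equation}\label{expl}
F(t):=\sum_{j=1}^\infty b_j\cos(\phi_j+\gamma_jt)
=\Delta(t)+e^{-t/2}\Bigl(\log2\pi+\frac12\log(1-e^{-2t})\Bigr).
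\end{equation}
The next estimate is due to Cram\'er \cite{cra}.

\begin{lemma}\label{cramer}
There are $\epsilon_k\to0$ such that
$$
\int_u^{u+1}\Bigl|\sum_{k<j\leq l}c_j\cos(\alpha_j+\gamma_jt)\Bigr|^2dt
\leq\epsilon_k
$$
for all $l>k$ and all real $u,\alpha_j,c_j$ with $|c_j|\leq b_j$.
\end{lemma}

\begin{proof} Expanding the square, we bound the integral by a
constant times
$$
\sum_{j,j'>k}\frac1{\gamma_j\gamma_{j'}(1+|\gamma_j-\gamma_{j'}|)}.
$$
This is the tail of a convergent series, since $[t,t+1]$ contains
$O(\log t)$ ordinates.
\end{proof}

Thus the series in (\ref{expl}) converges in $L^2[u,u+1]$ uniformly in
$u\in\R$, and it defines $F$ almost everywhere on $\R$.

Let $\Omega$ be the closure of $\{(\gamma_jt)_{j\in\N}:t\in\R\}$ in
$(\R/2\pi\Z)^\N$. It is a compact group. Let
$\theta=(\theta_j)_{j\in\N}$ be a random point of the coset
$(\phi_j)_{j\in\N}+\Omega$, distributed according to the Haar measure.
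For each $t$, the point $(\theta_j+\gamma_jt)_{j\in\N}$ has the same
distribution as $\theta$. Since a non-trivial character has mean zero,
for finitely supported integer sequences $(k_j)$ we have
\begin{equation}\label{char}
\EE\exp\Bigl(i\sum k_j\theta_j\Bigr)=0\quad\text{whenever}\quad
\sum k_j\gamma_j\neq0.
\end{equation}
Given $H>0$, we put
\begin{equation}\label{G}
a_j=b_je^{-\gamma_j^2/2H^2},\qquad
G(t)=\sum_{j=1}^\infty a_j\cos(\theta_j+\gamma_jt).
\end{equation}

\begin{lemma}\label{smooth}
Let $c\in\R$ and let $f$ be a locally bounded measurable real function
on $[1,\infty)$ such that $f(t)=\Delta(t)-c+o(1)$ as $t\to\infty$. Then
for any $H,\delta>0$,
$$
\nu(f)\geq\frac1{2\delta}\,\PP\bigl((G(-\delta)-c)(G(\delta)-c)<0\bigr).
$$
\end{lemma}

\begin{proof} Let $K(t)=H(2\pi)^{-1/2}e^{-H^2t^2/2}$. By
Lemma~\ref{cramer}, we may convolve term by term:
$$
g(t):=(F*K)(t)=\sum_{j=1}^\infty a_j\cos(\phi_j+\gamma_jt).
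$$
Fix $\eta>0$. Let $q_\eta$ be the probability that the numbers
$G(\pm\delta)-c$ have opposite signs and moduli greater than $\eta$.
Let $D$ be the set of $t>0$ for which the numbers $g(t\pm\delta)-c$
have this property. The property defines an open set of phases. Hence,
by the Kronecker--Weyl theorem, the lower density of $D$ is at least
$q_\eta$.

Put $f_U=(f{\bf 1}_{[1,U]})*K$. The integrals of $|F|$ over unit
intervals are bounded, and $f=F-c+o(1)$ outside a null set. Therefore
there is $R$, independent of $U$, such that $|f_U-(g-c)|<\eta$ on
$[R,U-R]$. Consequently $f_U(t-\delta)f_U(t+\delta)<0$ for each $t$ in
$D_U=D\cap[R+\delta,U-R-\delta]$. Some progression $t_0+2\delta\Z$
contains at least $|D_U|/2\delta$ points of $D_U$, where $|D_U|$ is the
Lebesgue measure. Thus $f_U$ has at least $|D_U|/2\delta$ sign changes.

Convolution with a Gaussian does not increase the number of sign
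changes \cite[Chapter~5]{karlin}. Hence $S(f,U)\geq|D_U|/2\delta$ and
$\nu(f)\geq q_\eta/2\delta$. It remains to let $\eta\to0$.
\end{proof}

We estimate the probability in Lemma~\ref{smooth} by means of the
following observation. Nothing is assumed in it about the joint
distribution of $\xi_+$ and $\xi_-$.

\begin{lemma}\label{level}
Let $\xi_+$ and $\xi_-$ be random variables with the same density $p$,
and let $(X,Y)$ be independent of $(\xi_+,\xi_-)$. Let $\epsilon\geq0$
and $Z=\max\{|Y|-\epsilon,0\}$. Then the probability that $X+Y-\xi_+$
and $X-Y-\xi_-$ have opposite signs and moduli greater than $\epsilon$
is at least $\EE\int_{X-Z}^{X+Z}p(x)\,dx$.
\end{lemma}

\begin{proof} By conditioning, we may assume that $X$ and $Y$ are
constants and $Z>0$. If $Y>0$, the required event occurs when
$\xi_+<X+Z$ and $\xi_->X-Z$. This has probability at least
$$
\PP(\xi_+<X+Z)-\PP(\xi_-\leq X-Z)=\int_{X-Z}^{X+Z}p(x)\,dx.
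$$
If $Y<0$, interchange $\xi_+$ and $\xi_-$.
\end{proof}

\section{Finitely many independent ordinates}\label{finite}

Our aim here is an explicit lower bound for $\kappa$ in terms of the
first $n$ ordinates, assumed to be $M$-independent. We use the
classical identity \cite[Chapter~10]{mv}, which under RH reads
\begin{equation}\label{sum}
\sum_{j=1}^\infty|\rho_j|^{-2}=1+\frac C2-\frac12\log4\pi=0.023095\dots,
\end{equation}
where $C$ is Euler's constant. We also use two bounds for the Bessel
function $J_0(u)=\frac1{2\pi}\int_0^{2\pi}e^{iu\cos\alpha}d\alpha$:
\begin{equation}\label{bessel}
|J_0(u)|\leq\max\{e^{-u^2/4},\,0.41\},\qquad
|J_0(u)|\leq\Bigl(\frac2{\pi|u|}\Bigr)^{1/2}.
\end{equation}
Up to the first positive zero $2.404\dots$, the product expansion gives
$0\leq J_0(u)\leq e^{-u^2/4}$. Beyond this zero the maximum of $|J_0|$
is $0.4027\dots$. For these facts and the second bound see
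\cite{watson}.

\subsection{The first ten ordinates}

The table gives the first ten ordinates and the coefficients $a_j$ from
(\ref{G}) for $H=250$, both rounded.
$$
\begin{array}{c|c|c||c|c|c}
j&\gamma_j&a_j&j&\gamma_j&a_j\\ \hline
1&14.134725&0.14118&6&37.586178&0.05261\\
2&21.022040&0.09478&7&40.918719&0.04822\\
3&25.010858&0.07955&8&43.327073&0.04547\\
4&30.424876&0.06524&9&48.005151&0.04090\\
5&32.935062&0.06019&10&49.773832&0.03939
\end{array}
$$
We note that $\gamma_{11}>50$ and
\begin{equation}\label{ten}
\sum_{j\leq10}b_j<0.68,\qquad
0.01353<\sum_{j\leq10}|\rho_j|^{-2}<0.01354.
\end{equation}

\begin{lemma}\label{density}
Let $H\geq250$ and let $p$ be the density of
$\sum_{j\leq10}a_j\cos\alpha_j$, where the $\alpha_j$ are independent
and uniform on $\R/2\pi\Z$. Then $p(x)\geq A_H-36.5x^2$ for all
$x\in\R$, where $A_{250}=2.32$ and $A_H=1.8$ for $H>250$.
\end{lemma}

\begin{proof} The Fourier transform of $p$ is
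$\Phi(s)=\prod_{j\leq10}J_0(a_js)=O(|s|^{-5})$, so $p$ is continuous.
We may assume that $|x|\leq0.3$, since otherwise the proposed bound is
negative. By (\ref{ten}), $p(x+k\pi/3)=0$ for all non-zero $k\in\Z$.
Hence the Poisson summation formula gives
$$
p(x)=\frac3\pi\Bigl(1+2\sum_{k=1}^\infty\Phi(6k)\cos6kx\Bigr).
$$
Since $12b_1<2.4$, the numbers $\Phi(6)$ and $\Phi(12)$ are positive and
decrease as $H$ grows. Using $\cos u\geq1-u^2/2$, we obtain
\begin{equation}\label{par}
\frac\pi3\,p(x)\geq1+2\Phi(6)+2\Phi(12)-2\sum_{k\geq3}|\Phi(6k)|
-\bigl(36\Phi(6)+144\Phi(12)\bigr)x^2.
\end{equation}
The $a_j$ increase with $H$ and both majorants in (\ref{bessel})
decrease in $|u|$. So the table yields, for all $H\geq250$,
\begin{gather*}
|\Phi(18)|<0.028,\quad|\Phi(24)|<0.005,\quad|\Phi(30)|<0.0013,\quad
|\Phi(36)|<0.00041,\\
|\Phi(6k)|<0.0002\ \ \text{for $7\leq k\leq10$},\qquad
|\Phi(6k)|<16k^{-5}\ \ \text{for $k\geq11$}.
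\end{gather*}
The last estimate comes from the second majorant and the others from
the first. In particular, $\sum_{k\geq5}|\Phi(6k)|<0.003$.

For $H=250$, direct evaluation gives, with errors below $10^{-4}$,
$$
\Phi(6)\approx0.6102,\quad\Phi(12)\approx0.1125,\quad
\Phi(18)\approx-0.0031,\quad\Phi(24)\approx-0.0003.
$$
Thus (\ref{par}) implies
$p(x)\geq\frac3\pi(2.431-38.19x^2)\geq2.32-36.5x^2$.

For $H>250$, the coefficient of $x^2$ in (\ref{par}) is smaller in
modulus than for $H=250$. Also
$\Phi(6)\geq1-9\sum_{j\leq10}b_j^2>0.51$ and
$\sum_{k\geq3}|\Phi(6k)|<0.036$. Hence $p(x)\geq1.8-36.5x^2$.
\end{proof}

\subsection{The remaining ordinates}

First we make the phases exactly independent by a small random
perturbation. This is a probabilistic form of the device of multiplying
by non-negative trigonometric polynomials, which underlies the
oscillation theorems of Diamond \cite{dia} and of Anderson and Stark
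\cite{as}.

\begin{lemma}\label{couple}
Let $M\in\N$ and let $\gamma_1,\dots,\gamma_n$ be $M$-independent. On
an extension of the probability space there are independent uniform
phases $\alpha_1,\dots,\alpha_n$ with the following property. Put
$$
G^*(t)=\sum_{j\leq n}a_j\cos(\alpha_j+\gamma_jt),\qquad
\tau=\sum_{j>n}a_j.
$$
Then for any $t\in\R$ and $u>0$,
$$
\PP\bigl(|G^*(t)|>\tau+u\ \text{ and }\ G(t)G^*(t)\leq0\bigr)\leq(Mu)^{-2}.
$$
\end{lemma}

\begin{proof} Let $\eta_1,\dots,\eta_n$ be independent of each other
and of $\theta$, with density on $\R/2\pi\Z$ proportional to the
Fej\'er--Korovkin kernel
$$
\Bigl|\sum_{k=0}^M\sin\frac{(k+1)\pi}{M+2}\,e^{ik\eta}\Bigr|^2.
$$
Then $\EE e^{ik\eta_j}=0$ for $|k|>M$ and
$\EE e^{i\eta_j}=r$, where $r=\cos\frac\pi{M+2}$. Put
$\alpha_j=\theta_j+\eta_j$. For non-zero $k\in\Z^n$,
$$
\EE\exp\Bigl(i\sum k_j\alpha_j\Bigr)
=\EE\exp\Bigl(i\sum k_j\theta_j\Bigr)\prod\EE e^{ik_j\eta_j}=0.
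$$
Indeed, the first factor vanishes by (\ref{char}) if $\max|k_j|\leq M$,
and the product vanishes otherwise. Thus the $\alpha_j$ are independent
and uniform.

Let $G_n$ be the sum of the first $n$ terms of $G$. Given $\theta$, the
difference $G^*(t)-rG_n(t)$ is a sum of independent centred variables
with variances at most $(1-r^2)a_j^2$. By (\ref{sum}),
$\sum a_j^2<\pi^{-2}$. Hence $\EE(G^*(t)-rG_n(t))^2\leq M^{-2}$, and
$|G^*(t)-rG_n(t)|\leq u$ outside an event of probability at most
$(Mu)^{-2}$. If this inequality holds and $|G^*(t)|>\tau+u$, then
$G_n(t)$ has the sign of $G^*(t)$ and modulus greater than $\tau$.
Since $|G-G_n|\leq\tau$, the number $G(t)$ has this sign too.
\end{proof}

The proof of the first inequality below follows Haagerup's approach
\cite{haa} to the Khintchine inequality.

\begin{lemma}\label{moments}
Let $X=\sum x_j\cos\alpha_j$ and $Y=\sum y_j\sin\alpha_j$ be finite sums
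with real coefficients and independent uniform phases. Let
$\sigma=(\EE Y^2)^{1/2}>0$ and assume that $|y_j|\leq2\sigma/5$ for all
$j$. Let $0\leq\epsilon\leq\sigma/5$ and $Z=\max\{|Y|-\epsilon,0\}$.
Then
$$
\EE Z\geq0.7977\sigma-\epsilon,\qquad
\EE(X^2Z)\leq\EE X^2\,\EE Z,\qquad
\EE Z^3\leq3\sigma^2\,\EE Z.
$$
\end{lemma}

\begin{proof} The numbers $\lambda_j=y_j^2/2\sigma^2$ have sum 1 and do
not exceed $1/12$. If $\lambda_j\neq0$, then by (\ref{bessel}),
$$
|J_0(y_js)|^{1/\lambda_j}\leq\max\{e^{-\sigma^2s^2/2},\beta\},
\quad\text{where}\quad\beta=0.41^{12}<10^{-4}.
$$
Taking the geometric mean with weights $\lambda_j$, we get the same
bound for $\EE\cos sY=\prod J_0(y_js)$. Therefore
$$
\EE|Y|=\frac2\pi\int_0^\infty\frac{1-\EE\cos sY}{s^2}\,ds
\geq(1-\beta)\frac2\pi\int_0^\infty\frac{1-e^{-\sigma^2s^2/2}}{s^2}\,ds
=(1-\beta)\sqrt{\frac2\pi}\,\sigma.
$$
This gives the first inequality.

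The substitution $\alpha_j\mapsto\pi-\alpha_j$ preserves $Z$ and
reverses the sign of $\cos\alpha_j$. Hence
$\EE(X^2Z)=\sum x_j^2\,\EE(Z\cos^2\alpha_j)$. The conditional
expectation $\EE(Z\,|\,\alpha_j)$ is an even convex function of
$\sin\alpha_j$, so it is a non-increasing function of $\cos^2\alpha_j$.
By Chebyshev's correlation inequality,
$\EE(Z\cos^2\alpha_j)\leq\frac12\EE Z$. The second inequality follows.

Finally, $\EE Y^4\leq3\sigma^4$ and so
$\EE Z^3\leq(\EE Y^2\,\EE Y^4)^{1/2}\leq\sqrt3\,\sigma^3$. By the first
inequality, $\EE Z\geq\sigma/\sqrt3$, which gives the third one.
\end{proof}

\begin{proposition}\label{key}
Assume that RH holds, $n>10$, $M\in\N$ and $\gamma_1,\dots,\gamma_n$ are
$M$-independent. For $H\geq250$ and $\delta,u>0$, put
$$
\sigma=\Bigl(\frac12\sum_{j=11}^na_j^2\sin^2\gamma_j\delta\Bigr)^{1/2},
\qquad w=\frac12\sum_{j=11}^na_j^2,\qquad\tau=\sum_{j>n}a_j.
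$$
Then $A_H-36.5w>1$. If $\max\{\delta,\tau+u\}\leq\sigma/5$, then
\begin{equation}\label{bound}
\kappa\geq\frac1\delta\Bigl((0.7977\sigma-\tau-u)(A_H-36.5w)
-\frac1{(Mu)^2}\Bigr).
\end{equation}
\end{proposition}

\begin{proof} By (\ref{sum}) and (\ref{ten}), $w<0.0192$, which gives
the first statement. Take $\alpha_j$ and $G^*$ from
Lemma~\ref{couple}. Then $G^*(\pm\delta)=X\pm Y-\xi_\pm$, where
\begin{gather*}
X=\sum_{j=11}^na_j\cos\gamma_j\delta\,\cos\alpha_j,\qquad
Y=-\sum_{j=11}^na_j\sin\gamma_j\delta\,\sin\alpha_j,\\
\xi_\pm=-\sum_{j\leq10}a_j\cos(\alpha_j\pm\gamma_j\delta).
\end{gather*}
The pair $(\xi_+,\xi_-)$ is independent of $(X,Y)$ and both its
components have the density $p$ of Lemma~\ref{density}. Moreover,
$\EE Y^2=\sigma^2$, $\EE X^2+\sigma^2=w$ and
$|a_j\sin\gamma_j\delta|\leq2\delta\leq2\sigma/5$. Applying
Lemmas~\ref{density} and~\ref{moments} with $\epsilon=\tau+u$, we get
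\begin{align*}
\EE\int_{X-Z}^{X+Z}p(x)\,dx
&\geq2\,\EE\Bigl(A_HZ-36.5\Bigl(X^2Z+\frac{Z^3}3\Bigr)\Bigr)\\
&\geq2(A_H-36.5w)\,\EE Z\geq2(A_H-36.5w)(0.7977\sigma-\epsilon).
\end{align*}
By Lemma~\ref{level}, this is a lower bound for the probability that
$G^*(\pm\delta)$ have opposite signs and moduli greater than
$\tau+u$. By Lemma~\ref{couple} for $t=\pm\delta$, after subtracting
$2(Mu)^{-2}$ it becomes a lower bound for
$\PP(G(-\delta)G(\delta)<0)$. Now (\ref{bound}) follows from
Lemma~\ref{smooth} with $f=\Delta$ and $c=0$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{growth}}

We need three known results. They are taken from Kaczorowski
\cite[Theorem~2]{ka2}, from Best and Trudgian
\cite[Appendix~A, Table~2]{bt} and from Brent, Platt and Trudgian
\cite[Corollary~1]{bpt} respectively.

\begin{thmA}
Let $\Theta$ be the supremum of the real parts of the zeros of
$\zeta(s)$. Let $\gamma^*$ be the least positive ordinate of a zero with
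real part $\Theta$, with $\gamma^*=\infty$ if there is no such zero.
Then $\kappa\geq\gamma^*/\pi$.
\end{thmA}

\begin{thmB}
The ordinates $\gamma_1,\dots,\gamma_{500}$ are
$5\cdot10^5$-independent.
\end{thmB}

\begin{thmC}
Let $N(t)$ be the number of $j$ with $\gamma_j\leq t$ and write
$$
N(t)=\frac t{2\pi}\log\frac t{2\pi}-\frac t{2\pi}+\frac78+Q(t).
$$
Then $|Q(t)|\leq0.28\log t$ for $t\geq2\pi$.
\end{thmC}

\begin{lemma}\label{numbers}
Assume RH and let $n=500$, $H=250$ and $\delta=1/500$. Then the
quantities in Proposition~\ref{key} satisfy
$$
\tau<0.00083,\qquad\sigma>0.0251,\qquad w<0.0112.
$$
\end{lemma}

\begin{proof} By Theorem~C, $N(810)<498.4+1.9$. Hence $\gamma_j>810$ for
$j>500$. Let $v(t)=2t^{-1}e^{-t^2/2H^2}$. Partial summation and
Theorem~C give
$$
\tau\leq\sum_{\gamma_j>810}v(\gamma_j)\leq0.56\,v(810)\log810+
\int_{810}^\infty v(t)\Bigl(\frac1{2\pi}\log\frac t{2\pi}
+\frac{0.28}t\Bigr)dt.
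$$
The integrand is $te^{-t^2/2H^2}$ times a decreasing function. So the
integral is at most $H^2/810$ times the value of the integrand at 810.
Since $v(810)<1.3\cdot10^{-5}$, we obtain
\begin{equation}\label{tail}
\tau\leq\sum_{\gamma_j>810}v(\gamma_j)<63.5\,v(810)<0.00083.
\end{equation}

Next, put $s_j=\gamma_j/H$ and consider
$$
k_1(s)=e^{-s^2}\Bigl(1-\frac{s^2}{12}\Bigr),\qquad
k_2(s)=\frac{1-e^{-s^2}}{s^2}.
$$
Both functions are at most 1 and tend to 1 at the origin. For either
of them,
$$
\sum_{j=1}^\infty k(s_j)=\frac78+\frac H{2\pi}\int_0^\infty
k(s)\log\frac{Hs}{2\pi}\,ds-\int_0^\infty Q(Hs)k'(s)\,ds.
$$
We have $|Q|\leq7/8$ on $(0,2\pi]$. Together with Theorem~C and the
inequality $\log s\leq s-1$, this gives $|Q(Hs)|\leq1.27+0.28s$ for all
$s>0$. The function $k_2$ decreases and has integral $\sqrt\pi$. The
function $k_1$ decreases to $-e^{-13}/12$ at $s=\sqrt{13}$ and then
increases to 0. It follows that in both cases the last integral is
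less than $1.8$ in modulus.

The middle term is evaluated by differentiating the gamma function.
With $\ell=\log\frac H{4\pi}-\frac C2=2.70182\dots$, it equals
$$
\frac H{4\sqrt\pi}\Bigl(\ell-\frac{\ell+1}{24}\Bigr)=89.83\dots
\quad\text{and}\quad
\frac H{2\sqrt\pi}(\ell+1)=261.06\dots
$$
for $k_1$ and $k_2$ respectively. Hence $\sum k_1(s_j)>88.9$ and
$\sum k_2(s_j)>260$. For $j>500$ we have
$k_1(s_j)\leq e^{-s_j^2}\leq3v(\gamma_j)$. Removing the first ten terms
and using (\ref{tail}), we arrive at
$$
\sum_{j=11}^{500}k_1(s_j)>78.8,\qquad\sum_{j>10}k_2(s_j)>250.
$$

For $j>10$, $|\rho_j|^{-2}\geq0.9999\gamma_j^{-2}$. Since
$\gamma_j\delta=s_j/2$ and $\sin^2x\geq x^2(1-x^2/3)$,
$$
\sigma^2\geq2\cdot0.9999\,\delta^2\sum_{j=11}^{500}k_1(s_j)
>(12.55\,\delta)^2=0.0251^2.
$$
Finally, by (\ref{sum}) and (\ref{ten}),
$$
w\leq2\sum_{j>10}|\rho_j|^{-2}-\frac{2\cdot0.9999}{H^2}\sum_{j>10}k_2(s_j)
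<0.01914-0.00799<0.0112.
$$
This proves all three estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All zeros with ordinates in $(0,3\cdot10^{12}]$ lie on the critical
line \cite{pt}. So if RH fails, Theorem~A gives
$\kappa\geq3\cdot10^{12}/\pi$. If RH holds, then by Theorem~B and
Lemma~\ref{numbers}, Proposition~\ref{key} applies with $n=500$,
$M=5\cdot10^5$, $H=250$, $\delta=1/500$ and $u=0.00017$. It yields
$$
\kappa\geq500\bigl((0.7977\cdot0.0251-0.001)(2.32-36.5\cdot0.0112)
-85^{-2}\bigr)>18.1.
$$
It remains to note that $4\gamma_1/\pi=17.996\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
By Theorem~\ref{main}, we may assume that $n$ is large. We apply
Proposition~\ref{key} with
$$
M=n,\qquad H=\frac{\gamma_n}{2\sqrt{\log n}}\asymp\frac n{(\log n)^{3/2}},
\qquad\delta=\frac1H,\qquad u=n^{-2/3}.
$$
Each $j>10$ with $\gamma_j\leq H$ contributes $\gg\delta^2$ to
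$\sigma^2$. Hence
$$
\sigma/\delta\gg N(H)^{1/2}\gg n^{1/2}(\log n)^{-1/4},
$$
and in particular $\sigma\gg n^{-1/2}$. On the other hand,
$$
\tau\leq e^{-\gamma_n^2/4H^2}\sum_{j=1}^\infty b_je^{-\gamma_j^2/4H^2}
\ll\frac{(\log n)^2}n.
$$
Thus $\delta$, $\tau$, $u$ and $(Mu)^{-2}=n^{-2/3}$ are all
$o(\sigma)$. By (\ref{bound}), $\kappa\geq\sigma/2\delta$ for
sufficiently large $n$, as required.
\end{proof}

\section{Proof of Theorem~\ref{self}}

Throughout this section RH is assumed. Fix $c\in\R$ and $m\in\N$, write
$b=b_m$ and put
$$
h_H(t)=\sum_{j\neq m}a_j\cos(\theta_j+\gamma_jt).
$$
We first show that $h_H(0)$ is close to $c$ with a probability which
stays away from zero as $H\to\infty$. The principle that the local
behaviour of the error term recurs with positive frequency is due to
Kaczorowski, see \cite{ka3,kr}.

\begin{lemma}\label{support}
There is $q>0$ such that $\PP(|h_H(0)-c|<b/2)\geq q$ for all
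sufficiently large $H$.
\end{lemma}

\begin{proof} Let $h(t)=F(t)-b\cos(\phi_m+\gamma_mt)$. By (\ref{expl}),
$h$ is continuous on $[1,\infty)$ apart from a discrete set of jumps,
all of which are upward. By Littlewood's theorem
\cite[Theorem~15.11]{mv}, $\limsup h(t)=\infty$ and
$\liminf h(t)=-\infty$ as $t\to\infty$. On its way down $h$ cannot jump
over $c$. Hence there is an interval $I$ of length $|I|\in(0,1]$ on
which $|h-c|<b/10$.

Let $\|\cdot\|$ be the norm of $L^2(I,dt/|I|)$. By Lemma~\ref{cramer},
there is $k>m$ such that the parts of $h$ and of $h_H$ with $j>k$ have
norms at most $b/20$, whatever $H$ and $\theta$ are. The parts with
$j\leq k$ differ by at most $b/20$ everywhere, provided $H$ is large
and $\theta$ lies in a sufficiently small neighbourhood $W$ of
$(\phi_j)_{j\in\N}$, which does not depend on $H$. For such $H$ and
$\theta$ we have $\|h_H-c\|\leq b/4$, so $|h_H-c|<b/2$ on at least
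three quarters of $I$. Since the distribution of $h_H(t)$ does not
depend on $t$,
$$
\PP(|h_H(0)-c|<b/2)=\frac1{|I|}\int_I\PP(|h_H(t)-c|<b/2)\,dt
\geq\frac34\,\PP(\theta\in W).
$$
The right-hand side is positive because the Haar measure has full
support.
\end{proof}

\begin{proposition}\label{levels}
Assume that RH holds and that infinitely many ordinates are
self-sufficient. Then $\nu(f)=\infty$ for every $c\in\R$ and every $f$
as in Lemma~\ref{smooth}.
\end{proposition}

\begin{proof} Choose $m$ so that $\gamma_m$ is self-sufficient and take
$q$ from Lemma~\ref{support}. Let $J$ be a set of $k$ further indices
of self-sufficient ordinates. By (\ref{char}), the phases $\theta_j$
with $j\in J\cup\{m\}$ are uniform, independent of each other and
independent of all remaining phases. Take $H$ so large that
Lemma~\ref{support} applies, $a_m>b/2$ and $a_j\gamma_j\geq1$ for
$j\in J$. Let $B$ be the event $|h_H(0)-c|<b/2$.

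We have $G(\pm\delta)-c=X\pm Y-\xi_\pm$, where
$\xi_\pm=-a_m\cos(\theta_m\pm\gamma_m\delta)$ and
$$
X=\frac{h_H(\delta)+h_H(-\delta)}2-c,\qquad
Y=\frac{h_H(\delta)-h_H(-\delta)}2.
$$
The density $p(x)=\pi^{-1}(a_m^2-x^2)^{-1/2}$ of $\xi_\pm$ is at least
$1/\pi b$ on $(-a_m,a_m)$. By Lemma~\ref{smooth}, Lemma~\ref{level}
with $\epsilon=0$ and Fatou's lemma,
\begin{equation}\label{rice}
\nu(f)\geq\liminf_{\delta\to0}\frac1{2\delta}\,
\EE\int_{X-|Y|}^{X+|Y|}p(x)\,dx
\geq\frac1{\pi b}\,\EE\bigl({\bf 1}_B\,|h_H'(0)|\bigr).
\end{equation}

Replacing $\theta_j$ by $\pm\theta_j$ for $j\in J$, with any choice of
signs, changes neither the distribution of $\theta$ nor the value
$h_H(0)$. It multiplies by these signs the corresponding terms of
$h_H'(0)=-\sum_{j\neq m}a_j\gamma_j\sin\theta_j$. For real $z$ and
$z_j$, the mean of $|z+\sum\pm z_j|$ over all signs is at least the
mean of $|\sum\pm z_j|$. By the Khintchine inequality, the latter is at
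least $(\frac13\sum z_j^2)^{1/2}$. Thus
$$
\EE\bigl({\bf 1}_B\,|h_H'(0)|\bigr)\geq
\EE\Bigl({\bf 1}_B\Bigl(\frac13\sum_{j\in J}\sin^2\theta_j\Bigr)^{1/2}\Bigr).
$$
The sum $\sum_{j\in J}\sin^2\theta_j$ has mean $k/2$ and variance
$k/8$. So it is below $k/4$ with probability at most $2/k$. By
(\ref{rice}),
$$
\nu(f)\geq\frac1{\pi b}\Bigl(q-\frac2k\Bigr)\sqrt{\frac k{12}}.
$$
Since $q$ and $b$ do not depend on $k$, we have $\nu(f)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{self}]
Proposition~\ref{levels} with $f=\Delta$ and $c=0$ gives
$\kappa=\infty$. Under RH, each of the functions
$e^{-t/2}(\vartheta(e^t)-e^t)$ and $te^{-t/2}(\pi(e^t)-\li(e^t))$ equals
$\Delta(t)-1+o(1)$, see \cite[Theorem~13.2]{mv}. So the remaining two
statements follow from the same proposition with $c=1$.
\end{proof}

\section{Concluding remarks}

{\bf 1.} \ The constant 18 reflects the range of Theorem~B.
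Theorem~\ref{growth} shows that if RH holds and the ordinates are
linearly independent over the rationals, then Proposition~\ref{key}
yields any prescribed lower bound for $\kappa$ after a finite
computation. Theorem~\ref{self} gives no rate for the growth of
$V(T)/\log T$. The expected size of $V(T)$ is about $\sqrt T$, up to
logarithmic factors \cite{list}.

\smallskip

\noindent{\bf 2.} \ Part (c) of Question~1 under RH alone remains open.
Slow decay of the coefficients in (\ref{expl}) is not enough for it:
the sum of the series $\sum k^{-1}\sin kt$ changes sign only twice in
each period. Our argument uses self-sufficiency twice. One ordinate
makes the level random, and the others make the derivative large.
Inequality (\ref{rice}) needs only the first of these steps, which
suggests an intermediate problem.

\smallskip

{\bf Question 2.} \ Does RH, together with the existence of one
self-sufficient ordinate, imply that $\kappa=\infty$?

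\end{document}
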